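# Exact spin filtering and flux-only demultiplexing for arbitrary spins in aperiodic quantum networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct finite networks of magnetic and non-magnetic atoms that transmit one projection of an arbitrary spin $s$ with probability exactly one, and all the others with probability exactly zero, over the entire band of the leads. The building blocks may be arranged in any order. If the exchange field $h$ is at least the lead hopping $t$, then $2s$ magnetic atoms are necessary and sufficient. For every $h>0$ the least number of magnetic atoms is of order $\max(2s,t/h)$, and for spin one half it lies between $t/h$ and $t/h+2$. Replacing each magnetic atom by a triangle gives a spin demultiplexer in which one uniform magnetic field decides which projection passes. We also prove that a spin-selective network with collinear moments can be reflectionless on an energy interval for at most two projections. All results are derived analytically.

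## I. Introduction

A good spin filter should lose none of the wanted spin, leak none of the unwanted spin, and work over a wide range of energies. Interference in small quantum networks is a natural way to approach these goals, and particles of higher spin, such as cold atoms, make the task harder by offering $2s+1$ channels.

Spin-orbit interferometers can polarize a spin-half beam completely at every energy [1,2], and spin-orbit phases can cage selected spin components [3,4]. These schemes need spin-dependent hopping. A second line of work uses only the exchange field of magnetic atoms. Periodic chains and diamond arrays filter by separating the spin bands [5,6,7]. Correlating the potentials with the moments lets one projection see an ordered lattice while the others see an aperiodic one [6,8].

Mukherjee, Chakrabarti and Römer [9] showed that commuting transfer matrices give one projection absolutely continuous bands in an aperiodic network, for any $s$. They also proposed a flux controlled spin demultiplexer. In their networks the flux switches the effect on, but a gate potential chooses the spin. Also, the unwanted projections are attenuated rather than removed. In the dot-stub chain of Ref. [9] and the magnetic chain of Ref. [8], for example, a single path joins the leads, so each transmission coefficient has only finitely many zeros.

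This raises three questions. Can a finite network be an *exact* filter, with unit transmission for one projection and none for the others, throughout the band? How much magnetic material does that take? Can the flux alone choose the spin?

We answer them within the model of Ref. [9]. Let $N_*$ be the least number of magnetic atoms, each of strength at most $h$, in an exact filter for a given projection, and put $X=\max(2s,t/h)$. The following statements hold for every $s\ge 1/2$ and every projection.

1. If $h\ge t$, then $N_*=2s$.
2. For every $h>0$, $X\le N_*<16X$. For $s=1/2$, $t/h\le N_*\le t/h+2$.
3. One fixed network is an exact filter for each projection in turn as a uniform magnetic field is varied. It needs $12s$ magnetic atoms if $h\ge t$, and fewer than $48X$ in general.
4. A nonempty proper subset of the projections can be passed exactly, with the rest blocked exactly, if and only if it has one element (parallel moments) or at most two elements (antiparallel moments allowed).

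The filters in statements 1–3 use identical, parallel moments. We borrow the idea that the chosen projection should see a uniform chain from Refs. [6,8], and the reduction of a network to a virtual chain by a change of basis from Ref. [10]. The new step is to choose that basis so that the exchange field acts on the *bonds* of the virtual chain, where it can cut them.

Section II sets up the model. Sections III and IV construct the filters and the demultiplexer. Section V proves the lower bounds and statement 4, and Sec. VI concludes.

## II. The model and the scattering equations

All moments lie along the $z$ axis. The projections $\sigma=-s,\dots,s$ then decouple, and a finite network has the Hamiltonian

$$H_\sigma=H_0-2\sigma\,\mathsf h,\qquad \mathsf h=\sum_n h_n|n\rangle\langle n| .\tag{1}$$

The Hermitian matrix $H_0$ contains the spin-independent potentials and hopping integrals. A site is magnetic if $h_n\neq0$. With our normalization, adjacent projections are split by $2h_n$ for every $s$.

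Two uniform non-magnetic leads, with zero potential and hopping $t>0$, are joined by hopping $t$ to non-magnetic sites $L$ and $R$. This covers any coupling to the leads, since their end sites can be counted as part of the network. Put $E=2t\cos k$ with $0<k<\pi$, $\Gamma=2t\sin k$, and $W=(|L\rangle,|R\rangle)$. The Green's function and the unitary scattering matrix are [11]

$$G=(E-H_\sigma-te^{-ik}WW^\dagger)^{-1},\qquad S=1-i\Gamma\,W^\dagger GW,\tag{2}$$

and $T_\sigma=|S_{RL}|^2$. The inverse can fail to exist only at eigenvalues of $H_\sigma$, where $T_\sigma$ is defined by continuity. An **exact filter** for $\sigma_0$ has

$$T_\sigma(E)=\delta_{\sigma\sigma_0}\qquad\text{for all }-2t<E<2t.\tag{3}$$

We build our networks from *modules*. A module is a finite cluster with a Hamiltonian $K$ of the form (1), a normalized entrance state $u$, and a normalized exit state $w$. It is inserted in a uniform non-magnetic backbone. The backbone site on its left couples to $u$, and the one on its right to $w$, both with hopping $t$. For a given projection, two cases matter.

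* The module is **transparent** if $K$ has an invariant subspace with an orthonormal basis $u=f_1,\dots,f_\ell=w$ in which it is a uniform chain with zero potential and hopping $t$.
* The module **cuts** if $\langle w|(E-K)^{-1}|u\rangle$ vanishes identically in $E$.

If all modules of an array are transparent, the array is a uniform chain plus decoupled states, so $T=1$. If a module cuts, the span of the vectors $K^nu$ is invariant and orthogonal to $w$. Assign this span to the left of the array and its orthogonal complement to the right. The Hamiltonian is then a direct sum of a left and a right part, so $T=0$.

Neither conclusion depends on the order of the modules, on repetitions, or on their spacing.

## III. Exact filtering without an external magnetic field

### A. The spin-half case and a single diamond

Take a diamond whose upper atom $M$ is magnetic, with $h=t$ and zero potential. Its lower atom $D$ is a non-magnetic dot with potential $t$. All four arms have hopping $t/\sqrt2$, except that the arm from $M$ to the right has the opposite sign. Thus

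$$u=\frac{|M\rangle+|D\rangle}{\sqrt2},\qquad w=\frac{|D\rangle-|M\rangle}{\sqrt2}.$$

For spin up the two potentials are $-t$ and $t$. Then $Ku=tw$ and $Kw=tu$, so the diamond is transparent. For spin down both potentials equal $t$. Then $Ku=tu$, and the diamond cuts, as in an Aharonov–Bohm cage [12]. One magnetic atom therefore gives an exact filter.

### B. Engineering a magnetic bond

To generalize this example, start from a uniform chain $K_c$ on sites $1,\dots,\ell$. Mark $N$ blocks of consecutive sites, separated from each other and from the two ends by unmarked sites. In block $j$ choose a normalized vector $v^{(j)}$, and set

$$K=K_c-2\xi h\sum_{j=1}^N|v^{(j)}\rangle\langle v^{(j)}|,\qquad \xi=\sigma-\sigma_0.\tag{4}$$

Complete each $v^{(j)}$ to an orthonormal basis of its block, and take these basis states as the physical atoms. In that basis $K$ has the form (1), with $N$ identical magnetic atoms $v^{(j)}$ and spin-independent hopping. The constant $2\sigma_0h$ is part of their potential. For $\xi=0$ the chain is uniform.

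For any $\xi$, the resolvent $g=(E-K)^{-1}$ satisfies

$$g_{\ell1}=\frac{t^{\ell-1}\,p(E,\xi)}{\det(E-K)},\qquad p=\prod_{j=1}^Np_j,\tag{5}$$

$$p_j=1-\frac{2\xi h}{t}\sum_{r\ge1}c^{(j)}_r\,U_{r-1}\!\left(\frac E{2t}\right),\qquad c^{(j)}_r=\sum_m\overline{v^{(j)}_m}\,v^{(j)}_{m+r}.\tag{6}$$

Here $U_r$ are the Chebyshev polynomials of the second kind.

To prove this, delete row $1$ and column $\ell$ of $E-K$ and call the result $Y$. Cramer's rule gives $g_{\ell1}=(-1)^{\ell-1}\det Y/\det(E-K)$. For $\xi=0$ the matrix $Y=Y_0$ is triangular with diagonal entries $-t$. Keeping the original site labels, the Chebyshev recursion gives

$$(Y_0^{-1})_{mm'}=-t^{-1}U_{m'-m-1}(E/2t)\quad\text{for }m'>m,$$

and zero otherwise. The matrix determinant lemma yields

$$\det Y=(-t)^{\ell-1}\det\!\big[\delta_{ij}+2\xi h\langle v^{(i)}|Y_0^{-1}|v^{(j)}\rangle\big].$$

The last matrix is triangular because the blocks are ordered along the chain. Its diagonal entries are the $p_j$, which proves (5).

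For a two-site block with $v=(\cos\chi,\,e^{-i\varphi}\sin\chi)$, the factor does not depend on energy:

$$p_j=1-\frac{\xi}{\zeta},\qquad \zeta=\frac{t\,e^{i\varphi}}{h\sin2\chi}.\tag{7}$$

Every complex $\zeta$ with $|\zeta|\ge t/h$ can be obtained in this way.

### C. General spin $s$

Let $h\ge t$ and let $d$ be a nonzero integer. Take $\ell=4$, $u=|1\rangle$, $w=|4\rangle$, and one two-site block with $\varphi=0$ and $\sin2\chi=t/(hd)$. By (7), this module is transparent for $\xi=0$ and cuts for $\xi=d$.

In the basis of atoms, $M=(\cos\chi,\sin\chi)$ and $D=(-\sin\chi,\cos\chi)$, it is a diamond with a cross link:

$$\begin{aligned}&\epsilon_M=2\sigma_0h+\frac{t^2}{hd},\qquad \epsilon_D=-\frac{t^2}{hd},\qquad t_{MD}=t\cos2\chi,\\&t_{1M}=t_{4D}=t\cos\chi,\qquad t_{4M}=-t_{1D}=t\sin\chi.\end{aligned}\tag{8}$$

Use one such diamond for each of the $2s$ values $d=\sigma-\sigma_0$ with $\sigma\ne\sigma_0$. In any order, they form an exact filter with $2s$ magnetic atoms. This is the upper bound in statement 1.

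### D. Weak exchange and the loop geometry

For $h<t$, one atom cannot cut the chain for $\xi=\pm1$. Many atoms can do so together in a loop, which works like the Sagnac loop mirror of fiber optics [13].

Let $\mathcal P$ be the reflection $m\mapsto\ell+1-m$, and let $\Theta$ be $\mathcal P$ followed by complex conjugation. Place blocks on the left half of the chain and their images under $\Theta$ on the right half. Then $\Theta$ commutes with $K$, so $g_{11}=g_{\ell\ell}$ for real $E$. The vectors $v$ and $\Theta v$ have the same coefficients $c_r$. Hence $p=q^2$, where $q$ is the product of the factors (6) over the left half.

Now attach both ends of the chain to both sides of the backbone:

$$u=\mathcal B|1\rangle,\qquad w=\mathcal B|\ell\rangle,\qquad \mathcal B=\tfrac12\big[(1-i)+(1+i)\mathcal P\big].\tag{9}$$

The operator $\mathcal B$ is unitary and commutes with $K_c$. The loop is therefore transparent for $\xi=0$, with $f_m=\mathcal B|m\rangle$. For any $\xi$ and real $E$,

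$$\langle w|g|u\rangle=\tfrac12(g_{1\ell}+g_{\ell1})+\tfrac i2(g_{\ell\ell}-g_{11})=\frac{t^{\ell-1}\operatorname{Re}q^2}{\det(E-K)}.\tag{10}$$

So **the loop cuts whenever $q^2$ is purely imaginary at all real energies.** Each atom now has to supply only a small phase.

The loop can be built with real hopping integrals. The states $u$ and $w$ are fixed by $\Theta$. Replace each mirror pair of atoms $a,\Theta a$ by the combinations $(a+\Theta a)/\sqrt2$ and $i(a-\Theta a)/\sqrt2$, which are also fixed by $\Theta$. The exchange term stays diagonal, and all matrix elements become real.

The appendices give two choices of blocks.

* For $s=1/2$, Appendix A constructs an exact filter with $N$ atoms for every even $N>t/h$. The smallest such $N$ is at most $t/h+2$.
* For any $s$, Appendix B constructs loops that cut all of $\xi=\pm1,\dots,\pm2s$. They contain fewer than $16X$ magnetic atoms in total and use only two-site blocks.

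These are the upper bounds in statement 2.

## IV. Spin selection by an external magnetic field

### A. A triangle as a tunable atom

Take an array that is transparent for $\xi=0$ and cuts for $\xi=\pm1,\dots,\pm2s$. For $h\ge t$, use the $4s$ diamonds (8) with these values of $d$. For general $h$, use the loops of Appendix B. Set the design parameter $\sigma_0$ in (4) to zero, whether or not zero is an allowed projection. None of these arrays has a bond between two magnetic atoms.

Replace each magnetic atom $M$ by a triangle of three copies $M_1,M_2,M_3$, joined by hopping $sh$. Replace each bond ending on $M$ by three bonds, one to each corner, with the amplitude divided by $\sqrt3$.

Put all non-magnetic sites on one axis. Make the triangles equilateral, congruent, perpendicular to the axis and centered on it. Apply a uniform field along the axis, with flux $\Phi$ through each triangle. As in Ref. [9], the field enters only through Peierls phases.

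In the symmetric gauge, a straight bond lying in a plane through the axis acquires no phase. Only the triangle edges are affected, each by the phase

$$\theta=\frac{2\pi\Phi}{3\Phi_0},$$

where $\Phi_0$ is the flux quantum.

The state $(|M_1\rangle+|M_2\rangle+|M_3\rangle)/\sqrt3$ is an eigenstate of the triangle for every $\Phi$, and it has exactly the couplings that $M$ had. The other two eigenstates of the triangle are orthogonal to it and decouple from the network. The coupled state has the potential

$$\epsilon_M-2\sigma h+2sh\cos\theta=\epsilon_M-2h\,(\sigma-s\cos\theta).\tag{11}$$

Apart from decoupled states, the network is thus the original array with $\xi=\sigma-s\cos\theta$.

### B. The demultiplexer

To select the projection $\sigma_0$, set the flux to

$$\Phi_{\sigma_0}=\frac{3\Phi_0}{2\pi}\arccos\frac{\sigma_0}{s}.\tag{12}$$

Then $\xi=\sigma-\sigma_0$, and

$$T_\sigma(E,\Phi_{\sigma_0})=\delta_{\sigma\sigma_0}\qquad\text{for all }\sigma,\ \sigma_0\text{ and }-2t<E<2t.\tag{13}$$

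No gate potential, hopping strength or moment is changed, and the Fermi energy need not be moved. Tripling the atom counts gives statement 3. Since the device is an exact filter at each flux (12), statement 2 shows that its size is optimal up to a constant factor.

The same reasoning applies to infinite arrays. Suppose each kind of module occurs infinitely often in both directions, in a periodic, quasiperiodic or random order. The selected projection sees a uniform chain, with absolutely continuous spectrum $[-2t,2t]$, plus the decoupled triangle states. For every other projection, the Hamiltonian is a direct sum of finite matrices. It therefore has a complete set of eigenstates of finite support, which replaces the fractal spectrum found in Ref. [9].

## V. Limits obeyed by every network

We now allow any finite network of the form (1), with arbitrary geometry, fluxes and real $h_n$.

### A. The number of magnetic atoms

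Suppose an exact filter has $N$ magnetic atoms. Fix an energy in the band at which $G$ exists for all projections. By Cramer's rule, the numerator of $G_{RL}$ is a polynomial in $\sigma$. Its degree is at most $N$, because $\sigma$ enters only $N$ diagonal entries. It is nonzero at $\sigma_0$ and vanishes at $2s$ other values. Hence

$$N\ge2s.\tag{14}$$

This completes statement 1. The argument uses only one energy, so for $h\ge t$ filtering over the whole band takes no more magnetic atoms than filtering at a single generic energy.

### B. A sum rule for the exchange field

Let $V=\sum_n\kappa_n|\phi_n\rangle\langle\phi_n|$ be any Hermitian perturbation inside the network, with orthonormal $\phi_n$ and trace norm $\|V\|_1=\sum_n|\kappa_n|$. Let $T$ and $T'$ be the transmissions before and after adding $V$. Then

$$\int_{-2t}^{2t}\Big|\arcsin\sqrt{T'}-\arcsin\sqrt T\Big|\,dE\le\pi\|V\|_1.\tag{15}$$

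The proof uses the standard link between derivatives of $S$ and local densities of states [14]. Add $\lambda V$ with $0\le\lambda\le1$. From (2),

$$G^\dagger-G=i\Gamma\,G^\dagger WW^\dagger G=i\Gamma\,GWW^\dagger G^\dagger.\tag{16}$$

The first form gives $S^\dagger W^\dagger G=W^\dagger G^\dagger$. Since $\partial_\lambda G=GVG$, we obtain

$$\partial_\lambda S=-iSQ,\qquad Q=\Gamma\,W^\dagger G^\dagger VGW=Q^\dagger.$$

In particular, $\partial_\lambda S_{RL}=-i(S_{RL}Q_{LL}+S_{RR}Q_{RL})$. The real number $Q_{LL}$ changes only the phase of $S_{RL}$, and $|S_{RR}|^2=1-T$. Therefore

$$|\partial_\lambda T|\le2\sqrt{T(1-T)}\,|Q_{RL}|.\tag{17}$$

Let $\rho_n=-\pi^{-1}\operatorname{Im}\langle\phi_n|G|\phi_n\rangle$. The second form of (16) gives

$$|Q_{RL}|\le\frac\Gamma2\sum_n|\kappa_n|\Big(|\langle\phi_n|G|L\rangle|^2+|\langle\phi_n|G|R\rangle|^2\Big)=\pi\sum_n|\kappa_n|\rho_n.\tag{18}$$

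For all but finitely many $E$, the transmission is a bounded rational function of $\lambda$. So $\arcsin\sqrt T$ is absolutely continuous in $\lambda$, and (17) bounds its derivative by $|Q_{RL}|$ almost everywhere. Each $\rho_n$ is the density of states of a normalized vector, so $\int\rho_n\,dE\le1$ for every $\lambda$. Integrating (18) over $E$ and $\lambda$ proves (15).

Now take $V=H_{\sigma'}-H_\sigma$. This gives

$$\int_{-2t}^{2t}\Big|\arcsin\sqrt{T_{\sigma'}}-\arcsin\sqrt{T_\sigma}\Big|\,dE\le2\pi|\sigma-\sigma'|\sum_n|h_n|.\tag{19}$$

This bound limits imperfect filters too, much as bandwidth sum rules limit optical devices [15].

For an exact filter, take $\sigma=\sigma_0$ and an adjacent $\sigma'$. The left side equals $2\pi t$, so

$$\sum_n|h_n|\ge t.\tag{20}$$

Together with (14), this gives $N_*\ge X$ and completes statement 2. The diamond of Sec. III A attains equality in (20). For spin one half and any even $N$, Appendix A shows that $Nh=t$ is exactly the threshold for an exact filter to exist.

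Equation (15) also controls fabrication errors. Add a spin-conserving error $V$ to an exact filter. The leakage $\int T_\sigma\,dE$ of each blocked projection and the loss $\int(1-T_{\sigma_0})\,dE$ are then each at most $\pi\|V\|_1$.

### C. At most two projections pass perfectly

Allow any finite number of output leads. Let $K_\sigma=K_0-2\sigma\mathsf h$ describe everything except the input lead, and put

$$m_\sigma(E)=\langle L|(E+i0-K_\sigma)^{-1}|L\rangle .$$

The reflection amplitude is $1-i\Gamma/(m_\sigma^{-1}-te^{-ik})$. It vanishes exactly when $m_\sigma=e^{-ik}/t$, which is the surface Green's function of a uniform half chain.

Suppose this happens on an energy interval. Two Herglotz functions whose boundary values agree on a set of positive measure are identical, by Privalov's uniqueness theorem [16]. Expanding at large $E$, every moment $\langle L|K_\sigma^n|L\rangle$ must equal that of the uniform half chain.

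If $\mathsf hK_0^j|L\rangle=0$ for all $j\ge0$, the incoming wave never reaches a magnetic site, and all projections scatter identically. Otherwise, let $j$ be the first index for which this vector is nonzero, and put $\psi=K_0^j|L\rangle$. Then $K_\sigma^j|L\rangle=\psi$ for every $\sigma$, so

$$\begin{aligned}\langle L|K_\sigma^{2j+1}|L\rangle&=\langle\psi|K_0|\psi\rangle-2\sigma\langle\psi|\mathsf h|\psi\rangle,\\ \langle L|K_\sigma^{2j+2}|L\rangle&=\|K_0\psi-2\sigma\mathsf h\psi\|^2.\end{aligned}\tag{21}$$

The second expression is a quadratic in $\sigma$ with leading coefficient $4\|\mathsf h\psi\|^2>0$. It takes the required value for at most two projections. If all moments are parallel, then $\langle\psi|\mathsf h|\psi\rangle\neq0$, and the first expression allows at most one.

Any pair $\sigma_1\ne\sigma_2$ can in fact be passed. Take four mutually uncoupled sites with potentials

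$$t\,(1,\ \eta,\ -\eta,\ -1),\qquad \eta=\frac{2\sigma-\sigma_1-\sigma_2}{\sigma_1-\sigma_2}.$$

The middle two are magnetic atoms with antiparallel moments. Couple the input and two outputs, with hopping $t$, to the orthonormal states

$$u=\tfrac12(1,1,1,1),\qquad w_1=\tfrac12(1,1,-1,-1),\qquad w_2=\tfrac12(1,-1,1,-1).$$

For $\sigma=\sigma_a$, the Hamiltonian of the four sites maps $u$ to $tw_a$ and $w_a$ to $tu$. That projection travels along a uniform chain into output $a$.

Place an exact filter for $\sigma_a$ in output $a$, and merge the two outputs with a mirror image of the splitter. Both chosen projections then have $T=1$. Every other projection finds both branches cut. This proves statement 4.

It also follows that a device sending every projection into its own lead, without loss over an energy interval, exists for $s=1/2$ and for no higher spin. For $s\ge1$, the device of Sec. IV avoids this obstruction by passing one projection at a time.

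## VI. Conclusions

Exchange fields and spin-independent hopping are enough to filter any spin exactly, over the full band, in a finite network of arbitrarily ordered modules. One uniform magnetic field can select the projection, which realizes the demultiplexer proposed in Ref. [9]. The minimal number of magnetic atoms is $2s$ for $h\ge t$. For weaker exchange we have determined it to within two atoms for spin one half, and to within a universal factor for all spins.

The results assume coherent single-particle transport and static collinear moments, and they neglect the Zeeman effect of the applied field. The networks need tuned hopping integrals, some of them negative. The constants $16$ and $48$ have not been optimized. We have not determined the exact minimal size of the demultiplexer, or whether non-collinear moments can evade the limits of Sec. V.

## Appendix A: The spin-half loop at the threshold

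Let $N$ be even with $Nh>t$. Put $\gamma=1/N$ and $\alpha=\pi\gamma/2$. We first block $\xi=-1$. Using the principal branch, define

$$f(z)=\frac1{\cos\alpha}\left[\frac{z^{-1}+z}2-\gamma-\frac{z^{-1}-z}2\left(\frac{1-z}{1+z}\right)^{\gamma}\right].\tag{A1}$$

Near the origin the power equals $1-2\gamma z+O(z^2)$, so the pole cancels and $f(0)=0$. Thus $f$ is analytic in the unit disk and has real Taylor coefficients. Since $\gamma<1$, it is continuous on the closed disk.

For $z=e^{i\omega}$ with $0<\pm\omega<\pi$, the power equals $|\tan(\omega/2)|^\gamma e^{\mp i\alpha}$. Substitution gives

$$\operatorname{Re}\big[e^{i\alpha}f(z)-z\big]=\begin{cases}-\gamma,&\omega>0,\\-\gamma+2\sin\alpha\,|\sin\omega|\,|\tan(\omega/2)|^\gamma,&\omega<0.\end{cases}\tag{A2}$$

This is at least $-\gamma$, which is strictly greater than $-h/t$. The Fejér means of $f$ converge uniformly on the circle. Hence some real polynomial $a(z)=\sum_{r\ge1}a_rz^r$ satisfies $\operatorname{Re}[e^{i\alpha}a(z)-z]\ge-h/t$ there.

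Define the coefficients $c_r$ by

$$\sum_{r\ge1}c_rz^r=\frac t{2h}\big[e^{i\alpha}a(z)-z\big].\tag{A3}$$

The trigonometric polynomial $1+2\operatorname{Re}\sum_rc_re^{ir\omega}$ is nonnegative. By the Fejér–Riesz theorem [17], it equals $|\sum_mv_me^{im\omega}|^2$ for some finite sequence $v_m$. Comparing coefficients shows that $v$ is normalized and that $c_r=\sum_m\bar v_mv_{m+r}$.

For this block and $\xi=-1$, Eq. (6) becomes

$$p_j=e^{i\alpha}\sum_{r\ge1}a_rU_{r-1}(E/2t).\tag{A4}$$

The sum is real for real $E$. With $N/2$ copies of the block on each half of the loop, $q^2$ equals $e^{iN\alpha}=i$ times a real polynomial. The loop cuts, by (10).

To block $\xi=+1$ instead, replace $v_m$ by $(-1)^mv_m$. This gives (A4) with $E$ replaced by $-E$. In either case the block length, and with it the hopping range, may grow as $Nh$ approaches $t$.

## Appendix B: Loops for arbitrary spin and exchange

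Every nonzero integer $\xi$ with $|\xi|\le2s$ has the form $bm$, where $m$ is odd and $b\le2s$ is one of $1,2,4,\dots$. We build one loop for each $b$, using a polynomial that interpolates a linear phase. Such polynomials are a familiar tool in filter design [18].

Put

$$Z=X/b\ge1,\qquad \nu=\lceil4Z\rceil,\qquad F(y)=e^{i\pi y/4}.$$

Choose $\nu$ nodes $y_j$ as follows. Take the odd integers in $[-Z,Z]$, of which there are at most $Z+1$. Place all remaining nodes at zero; there is at least one. Let $P$ be the Hermite interpolation polynomial of $F$ at these nodes, so that $\deg P<\nu$ and $P(0)=1$.

The Hermite–Genocchi formula [19] expresses $F(y)-P(y)$ as $\prod_j(y-y_j)/\nu!$ times an average of $F^{(\nu)}$ over the convex hull of $y$ and the nodes. Let $y$ be complex with $|y|\le Z$. The nodes are real, so every point $y'$ of that hull satisfies

$$|F^{(\nu)}(y')/F(y)|\le(\pi/4)^\nu e^{\pi Z/4}.$$

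Pairing the nodes $\pm m$ and using $|y^2-m^2|\le2Z^2$ gives $\prod_j|y-y_j|\le(\sqrt2Z)^\nu$. Since $\nu!\ge(\nu/e)^\nu$ and $\nu\ge4Z$,

$$\left|1-\frac{P(y)}{F(y)}\right|\le\left(\frac{\sqrt2\,\pi e}{16}\right)^{\nu}e^{\pi Z/4}\le\big(0.76^4\times2.2\big)^Z<1.\tag{B1}$$

So $P$ has no zero in $|y|\le Z$, and we can write

$$q(\xi)=P(\xi/b)=\prod_j\left(1-\frac\xi{\zeta_j}\right),\qquad|\zeta_j|>X\ge t/h.$$

By (7), each factor is realized by a two-site block with one magnetic atom.

For odd $m$ with $|bm|\le2s$, the point $m$ is a node, so $q(bm)^2=e^{i\pi m/2}=\pm i$. The loop therefore cuts all these values of $\xi$. It contains $2\deg P<8X/b$ magnetic atoms. Summing over $b=1,2,4,\dots$ gives fewer than $16X$.
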